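# A short proof of the double ramification relations for target varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae proved that Pixton's formula on the space of stable maps to a smooth projective variety vanishes in codimension greater than the genus. We give a short proof. We twist the line bundle in question by a negative power of an ample bundle, so that its $r$-th roots have no sections. A telescoping sum around a cycle of the dual graph shows that this twist does not change the constant term in $r$. No polynomiality theorem is quoted, and no reduction to special ramification data is needed.

## 1. Introduction

### The theorem

We work over $\mathbb C$, with rational Chow groups. Let $X$ be a smooth projective variety and $S$ a line bundle on $X$. Fix $g,n\ge 0$, an effective curve class $\beta$, and integers $k,a_1,\dots,a_n$ with
$$\sum_i a_i=\int_\beta c_1(S)+k(2g-2+n).$$
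Let $Y=\overline{\mathcal M}_{g,n,\beta}(X)$, with universal curve $\pi:C\to Y$, sections $x_i$, and universal map $f:C\to X$. Put
$$\xi=c_1(f^*S),\quad \xi_i=x_i^*\xi,\quad \eta=\pi_*(\xi^2),\quad \eta_{1,1}=\pi_*\big(c_1(\omega_{\log})\,\xi\big),\quad \kappa_1=\pi_*\big(c_1(\omega_{\log})^2\big).$$

An $X$-valued stable graph $\Gamma$ is the dual graph of a stable map. Each vertex $v$ has a genus $g(v)$, a class $\beta(v)$ and a valence $n(v)$. The graph determines a gluing map $j_\Gamma:\overline{\mathcal M}_\Gamma\to Y$. A *$k$-weighting mod $r$* assigns a number $w(h)\in\{0,\dots,r-1\}$ to each half-edge so that, modulo $r$:

- the $i$-th leg has weight $a_i$;
- the two weights on each edge sum to $0$;
- the weights at $v$ sum to $\int_{\beta(v)}c_1(S)+k(2g(v)-2+n(v))$.

Let $\mathsf P^{d,r}\in A_{\mathrm{vdim}-d}(Y)$ be the codimension $d$ part of
$$
\begin{aligned}
\sum_{\Gamma,\,w}\frac{r^{-h^1(\Gamma)}}{|\mathrm{Aut}\,\Gamma|}\,j_{\Gamma*}\Bigg[&\prod_i \exp\Big(\tfrac12a_i^2\psi_i+a_i\xi_i\Big)\prod_v \exp\Big(-\tfrac12\eta(v)-k\eta_{1,1}(v)-\tfrac12k^2\kappa_1(v)\Big)\\
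&\times\prod_{(h,h')}\frac{1-\exp\big(-\frac12w(h)w(h')(\psi_h+\psi_{h'})\big)}{\psi_h+\psi_{h'}}\ \cap[\overline{\mathcal M}_\Gamma]^{\rm vir}\Bigg],
\end{aligned}\tag{1}
$$
where the last product is over the edges of $\Gamma$.

**Theorem** (Bae [1], for $n\geq1$). *For large $r$, the class $\mathsf P^{d,r}$ is a polynomial in $r$. Its constant term $\mathsf P^d_{g,A,\beta,k}$ vanishes for $d>g$.*

We prove both assertions, for all $n\ge0$.

### Previous proofs

For $X$ a point, the theorem was conjectured by Pixton and proved by Clader and Janda [7]. Bae [1] extended their argument to all $X$. For $k=0$ he also derived the theorem from the virtual localization computation of [10]. The version on the universal Picard stack [2, Theorem 8] is deduced from Bae's theorem.

The simplest earlier proof I know is that of Clader–Janda and Bae. Following a suggestion of Zvonkine, it relates (1) to the $r$-th roots of
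$$L=f^*S\otimes\omega_{\log}^{\otimes k}\Big(-\sum a_ix_i\Big).$$
Replacing $a_1$ by $a_1+r$ makes the first cohomology of a root a vector bundle of rank $g$, provided $(A,k,S)$ lies in a special cone. Besides Riemann–Roch on the space of roots, that proof needs three ingredients.

1. Sums over weightings are eventually polynomial in $r$ and divisible by $r^{h^1(\Gamma)}$. This is proved in [9, Appendix], by Ehrhart theory and a $p$-adic argument.
2. The constant term is polynomial in $(A,k,S)$. This carries the result from the cone to all data. It is a separate theorem, proved by Pixton with ideas of Zagier [11] and by Spelier [12].
3. A component-by-component argument [7, Lemma 4.2] shows that the roots have no sections on the cone.

### What is new

The new contribution is the proof. It keeps the idea of using roots and a bundle of rank $g$, but quotes none of these three ingredients.

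- We take $r$-th roots of $L\otimes H^{-r/m}$, where $H$ is relatively ample of degree $m$. For large $r$ this bundle is negative on every component, whatever $L$ is. The absence of sections is then immediate, and there is no cone to extend from.
- All the combinatorics is in Lemma 1, which is proved by a single telescoping sum. The papers [11, 12] contain closely related statements, and shifting the weight of one edge is also used in [12]. The simplification comes from applying these shifts to a discrete antiderivative along a cycle.

Apart from standard intersection theory, we quote two general facts about roots, both stated in §3: their number, and Chiodo's Riemann–Roch formula. The earlier proof also uses both. Neither involves a vanishing statement or large $r$.

## 2. Averages over weightings

Let $\Gamma=(V,E)$ be a finite connected graph with oriented edges. Loops and multiple edges are allowed. Define $\partial:\mathbb Z^E\to\mathbb Z^V$ by $\partial e=\mathrm{tail}(e)-\mathrm{head}(e)$, and write $|b|=\sum_v b_v$. For $b\in\mathbb Z^V$ with $|b|\equiv0 \pmod r$, put
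$$W_r(b)=\{w\in\{0,\dots,r-1\}^E:\ \partial w\equiv b \pmod r\}.$$
This set is a torsor under $H_1(\Gamma,\mathbb Z/r)$, so it has $r^{h^1(\Gamma)}$ elements. For a polynomial $Q(r,w)$ with coefficients in a $\mathbb Q$-vector space, put
$$\langle Q\rangle^\Gamma_{r,b}=r^{-h^1(\Gamma)}\sum_{w\in W_r(b)}Q(r,w).$$

**Lemma 1.** *Let $\delta\in\mathbb Z^V$ with $|\delta|=0$. Let $m\ge1$ and $\theta\in\frac1m\mathbb Z^V$ with $|\theta|\in\mathbb Z$. For large multiples $r$ of $m$, the average $\langle Q\rangle^\Gamma_{r,\,\delta-r\theta}$ is a polynomial in $r$. Its constant term is independent of $m$ and $\theta$, and depends on $Q$ only through $Q(0,w)$.*

*Proof.* The last clause follows from polynomiality, since $\langle rQ\rangle=r\langle Q\rangle$. We prove the rest by induction on $h^1(\Gamma)$.

*Suppose $\Gamma$ is a tree.* Then $\partial$ is an isomorphism onto the vectors of sum zero. So there is a unique $y\in\mathbb Z^E$ with $\partial y=\delta$, and there is $\lambda\in\frac1m\mathbb Z^E$ with $\partial\lambda\equiv-\theta\pmod{\mathbb Z^V}$. Change each $\lambda_e$ by an integer so that
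$$0\le\lambda_e<1\ \text{ if } y_e\ge0,\qquad 0<\lambda_e\le1\ \text{ if } y_e<0.$$
For large multiples $r$ of $m$, all entries of $y+r\lambda$ lie in $\{0,\dots,r-1\}$. So this vector is the unique element of $W_r(\delta-r\theta)$. The average is $Q(r,y+r\lambda)$, with constant term $Q(0,y)$.

*Suppose $\Gamma$ has a cycle.* Write the cycle as a signed sum of edges $\gamma\in\mathbb Z^E$, so that $\gamma\ne0$ and $\partial\gamma=0$. Choose a polynomial $F$ with
$$Q(r,w)=F(r,w)-F(r,w-\gamma).$$
Such an $F$ exists: in linear coordinates in which $\gamma$ is a basis vector, it is a discrete antiderivative in one variable. Put $b=\delta-r\theta$, and for $u\in\mathbb Z^E$ set
$$I(u)=\big\langle F(r,w-u)\big\rangle^\Gamma_{r,\,b+\partial u}.$$
Since $\partial\gamma=0$, we have $\langle Q\rangle^\Gamma_{r,b}=I(0)-I(\gamma)$. Walk from $0$ to $\gamma$ one edge at a time. This writes $I(0)-I(\gamma)$ as a signed sum of differences $I(u-e)-I(u)$, where $e$ lies on the cycle and the pairs $(u,e)$ depend only on $\gamma$.

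After the substitution $w\mapsto w-e$, the sum defining $I(u-e)$ becomes the sum defining $I(u)$, except that $w_e$ runs through $1,\dots,r$ instead of $0,\dots,r-1$. So in the difference only the terms with $w_e=r$ and $w_e=0$ survive. Each of these two sets of terms is indexed by the weightings of $\Gamma\setminus e$, a connected graph with first Betti number $h^1(\Gamma)-1$. Hence
$$I(u-e)-I(u)=\left\langle\frac{F(r,w-u+re)-F(r,w-u)}{r}\right\rangle^{\Gamma\setminus e}_{r,\ (\delta+\partial u)-r\theta},$$
where $w_e=0$ on the right. The quotient is a polynomial in $(r,w)$ that does not depend on $m$ or $\theta$. The induction hypothesis, applied to $\Gamma\setminus e$ and $\delta+\partial u$, finishes the proof. ∎

## 3. Boundary classes and roots

In this section $\pi:C\to Y$ is any family of prestable curves of genus $g$ over a separated Deligne–Mumford stack of finite type. Classes on $Y$ are operational Chow classes.

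### Boundary classes

Let $j_N:Y_N\to Y$ parametrize fibres with $N$ distinct ordered nodes, together with an ordering of the two branches at each of these nodes. This map is pulled back from a finite unramified map of codimension $N$ to the smooth stack of prestable curves, so it has a refined Gysin map $j_N^!$. For a class $\chi$ on $Y_N$, we write $j_{N*}\chi$ for the operator $z\mapsto j_{N*}(\chi\cap j_N^!z)$.

Let $\psi_e,\psi_e'$ be the cotangent classes at the $e$-th node, and put $\sigma_e=\psi_e+\psi'_e$. The normal direction that smooths this node has first Chern class $-\sigma_e$. For a class $\phi$ on $Y_1$, let $\phi_e$ be its pullback to $Y_N$ under the map that remembers only the $e$-th node.

Cutting a fibre at the $N$ nodes gives a connected graph $\Gamma$ with $N$ edges, each oriented from its first branch to its second. A line bundle $M$ on $C$ has a multidegree $\underline{\deg}\,M\in\mathbb Z^V$ on this graph. Both are constant on each connected component of $Y_N$.

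We recall the standard formula for exponentiating a boundary class.

**Lemma 2.** *If a class $\phi$ on $Y_1$ is invariant under exchanging the branches, then*
$$\exp\big(\tfrac12j_{1*}\phi\big)=\sum_{N\ge0}\frac1{2^NN!}\,j_{N*}\prod_{e=1}^N\frac{1-\exp(-\sigma_e\phi_e)}{\sigma_e}.$$

*Proof.* A further node is either new or one of the $N$ chosen ones. So $Y_N\times_YY_1$ is the disjoint union of $Y_{N+1}$ and $2N$ copies of $Y_N$. The excess intersection formula (compare [8, Appendix A]) gives
$$\big(\tfrac12j_{1*}\phi\big)\cdot j_{N*}\chi=\tfrac12\,j_{N+1\,*}(\chi\,\phi_{N+1})-j_{N*}\Big(\chi\sum_{e=1}^N\sigma_e\phi_e\Big).$$
Let $Z(t)$ be the right side of the lemma with $\phi$ replaced by $t\phi$. Its $e$-th factor $z_e(t)$ satisfies $z_e'=\phi_e-\sigma_e\phi_ez_e$. Comparing with the last display gives $Z'=(\frac12j_{1*}\phi)Z$. Since $Z(0)=1$, the lemma follows. ∎

We now name the graph sums that will occur. Let $M$ have relative degree divisible by $r$. Let $\alpha$ be a sum of classes of positive codimension on $Y$. Let $\phi(w)$ be, in each codimension, a polynomial in one variable $w$ whose coefficients are classes on $Y_1$. Define
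$$\mathsf G_r(M;\alpha,\phi)=\sum_{N\ge0}\frac1{2^NN!}\,j_{N*}\left\langle \exp(\alpha)\prod_{e=1}^N\frac{1-\exp\big(-\sigma_e\phi_e(w_e)\big)}{\sigma_e}\right\rangle^{\Gamma}_{r,\ \underline{\deg}\,M}.\tag{2}$$
The average is taken separately on each connected component of $Y_N$. Only finitely many terms contribute in each codimension.

### Roots

Let $M$ again have relative degree divisible by $r$. Let $\epsilon:\widetilde Y\to Y$ be the stack of $r$-th roots of $M$ on the $r$-twisted fibres of $\pi$. These are the fibres equipped with a balanced $\mu_r$-orbifold structure at every node. Let $\mathcal L$ be the universal root on the universal twisted curve $\widetilde\pi:\widetilde C\to\widetilde Y$.

We apply the boundary notation above to the ordinary family $C\times_Y\widetilde Y\to\widetilde Y$. Thus $\widetilde Y_N=Y_N\times_Y\widetilde Y$, and the $\psi$ classes are those of the coarse curve.

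Each branch $p$ of a node has a weight $w(p)\in\{0,\dots,r-1\}$, given by the action of $\mu_r$ on $\mathcal L$. Our convention is that, on the normalization of a fibre, the invariant sections of $\mathcal L$ form an $r$-th root of $M(-\sum w(p)\,p)$. The two weights at a node sum to $0$ mod $r$. The weights at the first branches give a locally constant function $w=(w_1,\dots,w_N)$ on $\widetilde Y_N$.

These are the two facts we quote.

**Fact A (counting roots; [4, §3], [10, §§1–2]).** *The map $\epsilon$ is proper, flat and quasi-finite. Over a connected component of $Y_N$ with graph $\Gamma$, the function $w$ takes values in $W_r(\underline{\deg}\,M)$. Each of its $r^{h^1(\Gamma)}$ level sets has degree $r^{2g-1-h^1(\Gamma)}$ over that component.*

The count is the usual one. The stack of $r$-twisted structures is flat of degree one over $Y$, and $\widetilde Y$ is proper and étale over it. An $r$-twisted curve carries $r^{2g}$ roots of $M$, each with $r$ automorphisms. They form a torsor under the $r$-torsion of the Picard group, and taking weights maps this group onto $H_1(\Gamma,\mathbb Z/r)$.

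**Fact B (Chiodo's formula).** *Put $K=c_1(\omega_\pi)$ and $\nu=c_1(M)$, and let $B_p(x)$ be the Bernoulli polynomials. For $s\ge0$,*
$$
\begin{aligned}
r^{s+1}\,\mathrm{ch}_s(R\widetilde\pi_*\mathcal L)={}&\sum_{p+q=s+1}\frac{r^pB_p(0)}{p!\,q!}\,\pi_*(K^p\nu^q)\\
&+\frac12\,j_{1*}\sum_{\substack{p+q=s+1\\ p\ge2}}\frac{r^pB_p(w/r)}{p!\,q!}\;\nu^q\;\frac{\psi^{p-1}-(-\psi')^{p-1}}{\psi+\psi'}.
\end{aligned}\tag{3}
$$
*In the second line, $\nu$ is restricted to the node.*

This is Grothendieck–Riemann–Roch for $\widetilde\pi$. It is due to Chiodo [5] and was extended to the universal line bundle in [10, §2]. The form above, for any degree, is [6, Main Theorem 3]. For $n\ge1$, any degree also reduces to degree zero by twisting $\mathcal L$ along a marking. The references write the last term as $r$ times a push-forward from the reduced boundary. That is our $j_{1*}$, because the boundary pulls back with multiplicity $r$.

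The class under $j_{1*}$ in (3) is invariant under exchanging the branches. This follows from $B_p(1-x)=(-1)^pB_p(x)$ and $B_p(1)=B_p(0)$ for $p\ge2$.

Fact A says that $r^{1-2g}\epsilon_*$ averages over weightings. Gysin maps commute with flat pullback, so the projection formula gives
$$r^{1-2g}\,\epsilon_*\big(j_{N*}Q(w)\cap\epsilon^*z\big)=j_{N*}\langle Q\rangle^\Gamma_{r,\,\underline{\deg}\,M}\cap z$$
for every $z\in A_*(Y)$ and every polynomial $Q$ whose coefficients are classes on $Y_N$.

Now let $\alpha$ and $\phi$ be as in (2), and suppose the class $\phi(w)$ on $\widetilde Y_1$ is invariant under exchanging the branches. Lemma 2 on $\widetilde Y$ and the last display give
$$r^{1-2g}\,\epsilon_*\Big(\exp\big(\alpha+\tfrac12j_{1*}\phi(w)\big)\cap\epsilon^*z\Big)=\mathsf G_r(M;\alpha,\phi)\cap z.\tag{4}$$

## 4. Proof of the theorem

Return to $Y=\overline{\mathcal M}_{g,n,\beta}(X)$, and put $z=[Y]^{\rm vir}$. The bundle $L=f^*S\otimes\omega_{\log}^{\otimes k}(-\sum a_ix_i)$ has relative degree $0$.

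### Step 1. Pixton's formula in the notation (2)

Put
$$\alpha_0=-\tfrac12\pi_*\big(c_1(L)^2\big),\qquad \phi_0=\tfrac12\,w(r-w).$$
Since $x_i^*\omega_{\log}$ is trivial and $x_i^*c_1(\mathcal O(x_i))=-\psi_i$,
$$\alpha_0=-\tfrac12\eta-k\eta_{1,1}-\tfrac12k^2\kappa_1+\sum_i\big(\tfrac12a_i^2\psi_i+a_i\xi_i\big).$$
On $\overline{\mathcal M}_\Gamma$, each of $\eta,\eta_{1,1},\kappa_1$ splits as a sum over the vertices. So the first line of factors in (1) is $\exp(\alpha_0)$.

Orient the edges, and let $w_e$ be the weight of the first half of $e$. Moving the leg weights to the other side of the vertex condition identifies the $k$-weightings with $W_r(\underline{\deg}\,L)$. Also $w(h)w(h')=w_e(r-w_e)$, including when $w_e=0$.

Finally, $Y_N$ consists of $2^NN!/|\mathrm{Aut}\,\Gamma|$ copies of $\overline{\mathcal M}_\Gamma$ for each $\Gamma$ with $N$ edges. On each copy, $j_N^!z$ is the virtual class, by the splitting axiom [3]. Therefore
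$$\mathsf P^{d,r}=\big[\mathsf G_r(L;\alpha_0,\phi_0)\big]_d\cap z,\tag{5}$$
where $[\ \cdot\ ]_d$ denotes the codimension $d$ part. By Lemma 1 with $m=1$ and $\theta=0$, this is a polynomial in $r$ for large $r$.

### Step 2. A vector bundle of rank $g$

Let $\mathcal O_X(1)$ be ample, and put $H=\omega_{\log}\otimes f^*\mathcal O_X(3)$. By stability, $H$ has positive degree on every component of every fibre. Let $m$ be its total degree. For $r$ a multiple of $m$, set
$$M=L\otimes H^{-r/m}.$$
This bundle has total degree $-r$. The degrees of $L$ on components are bounded, because $Y$ is of finite type. So for large $r$, the bundle $M$ has negative degree on every component of every fibre, and hence has no nonzero section on any fibre.

Let $\mathcal L$ be the universal $r$-th root of $M$. The $r$-th power of a section of $\mathcal L$ on a fibre is a section of $M$, so it is zero. The fibre is reduced, so the section itself is zero. Formula (3) with $s=0$ gives $\chi(\mathcal L)=-g$ on each fibre. By cohomology and base change,
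$$\mathcal E=R^1\widetilde\pi_*\mathcal L$$
is a vector bundle of rank $g$, and $R\widetilde\pi_*\mathcal L=\mathcal E[-1]$. In particular, $c_d(\mathcal E)=0$ for $d>g$.

### Step 3. Its Chern classes

Newton's identities give
$$\sum_{d\ge0}r^{2d}c_d(\mathcal E)=\exp\Big(\sum_{s\ge1}(-1)^s(s-1)!\;r^{s-1}\cdot r^{s+1}\mathrm{ch}_s(R\widetilde\pi_*\mathcal L)\Big).$$
Substitute (3), with $\nu=c_1(L)-\frac rm\,c_1(H)$. The exponent takes the form $\alpha+\frac12j_{1*}\phi$, with $\phi$ invariant under exchanging the branches.

Each $r^pB_p(w/r)$ is a polynomial in $(r,w)$. So in each codimension, $\alpha$ is a polynomial in $r$ and $\phi$ is a polynomial in $(r,w)$. Their coefficients are fixed classes on $Y$ and $Y_1$ respectively.

The terms with $s\ge2$ are divisible by $r$. The term with $s=1$ is
$$-\tfrac12\pi_*\Big(\nu^2-rK\nu+\tfrac{r^2}6K^2\Big)+\tfrac12\,j_{1*}\Big(-\tfrac12\big(w^2-rw+\tfrac{r^2}6\big)\Big).$$
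Hence, as polynomials,
$$\alpha|_{r=0}=\alpha_0,\qquad \phi|_{r=0}=-\tfrac12w^2=\phi_0|_{r=0}.\tag{6}$$

Now let $d>g$. By (4) and Step 2,
$$\big[\mathsf G_r(M;\alpha,\phi)\big]_d\cap z=r^{2d+1-2g}\,\epsilon_*\big(c_d(\mathcal E)\cap\epsilon^*z\big)=0\tag{7}$$
for all large multiples $r$ of $m$.

### Step 4. The constant term

Compare the finite sums in (5) and (7) term by term. On a connected component of $Y_N$, put
$$\delta=\underline{\deg}\,L,\qquad \theta=\tfrac1m\,\underline{\deg}\,H.$$
Then $|\delta|=0$, $|\theta|=1$, and $\underline{\deg}\,M=\delta-r\theta$.

The term of (5) averages a polynomial in $(r,w)$ over $W_r(\delta)$. The term of (7) averages another polynomial over $W_r(\delta-r\theta)$. By (6), the two polynomials agree at $r=0$. By Lemma 1, both averages are eventually polynomial in $r$, and they have the same constant term.

So $\mathsf P^d_{g,A,\beta,k}$ is the constant term of the polynomial on the left of (7). That polynomial vanishes at infinitely many values of $r$, so it is zero. Thus $\mathsf P^d_{g,A,\beta,k}=0$ for $d>g$. ∎

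## 5. Two remarks

**Other families.** Steps 2–4 use only that $L$ has relative degree zero and that a relatively ample $H$ exists. The cycle $z$ can be arbitrary. So the same proof gives the relations, as operational classes, for every degree zero line bundle on a family as in §3 that has a relatively ample line bundle.

**Polynomiality in the ramification data.** The proof of Lemma 1 also shows that the constant term is a polynomial in $\delta$. For a tree it is $Q(0,y)$, with $y$ linear in $\delta$. In the inductive step, neither the shifts $\partial u$ nor the new polynomials depend on $\delta$. This recovers the polynomiality theorem of [11, 12], although we did not need it.
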